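\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\FS}{\mathscr{F}}
\newcommand{\GS}{\mathscr{G}}
\newcommand{\CS}{\mathscr{C}}
\newcommand{\LS}{\mathscr{L}}
\newcommand{\MS}{\mathscr{M}}
\newcommand{\ic}{\mathbf{IC}}
\newcommand{\Ic}{\mathcal{IC}}
\newcommand{\pH}{{}^{\mathfrak p}\!H}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}

\title{Hyperplane sections and decomposition numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Kashiwara and Saito \cite{KS} found a Schubert variety of type $A_7$
whose intersection cohomology $\DC$-module has reducible
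characteristic variety. In the same type Braden \cite[Appendix A]{W}
found intersection cohomology complexes which cease to be simple
modulo $2$. Vilonen and Williamson \cite{VW} explained the
coincidence: decomposition numbers are always bounded by the
multiplicities in the characteristic cycle.

Their proof, the only one known to us, is a quick deduction from three
substantial results. These are the construction of the Morse groups of
a constructible complex and their independence of choices, the
concentration of these groups in one degree for perverse sheaves
\cite{GM}, \cite[Theorem 10.3.12]{KSh}, and Kashiwara's theorem that
they compute the characteristic cycle of a $\DC$-module
\cite[\S 8.2]{K}.

Here we give a proof which needs none of the three. Along a divisor
the multiplicity is just the jump in the Euler characteristic of the
stalks, and the inequality is elementary. Taking the cohomology of
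hyperplane sections turns an arbitrary stratum into a divisor. On
sheaves this operation is controlled by Artin's vanishing theorem, and
on $\DC$-modules it is a change of variables in the Weyl algebra. The
simplification is thus that stratified Morse theory and the index
theorem are replaced by three short lemmas, which we prove in full. No
use is made of vanishing cycles, of non-degenerate covectors or of the
Whitney conditions.

From \cite{VW} we keep the idea of comparing the two characteristics
by an Euler characteristic. The Radon transform of sheaves and
$\DC$-modules is due to Brylinski \cite{Br}. Lemmas \ref{lem:sheaf}
and \ref{lem:dmod} are affine variants of his results that it
preserves perversity up to constant sheaves and acts on characteristic
varieties by the Legendre transformation, and our change of variables
is the classical quantization of that transformation (cf.\
\cite{SKK}). Reading microlocal invariants from the behaviour of the
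Radon transform along a divisor is the method of Beilinson \cite{Be}
and T.~Saito \cite{S} for \'etale sheaves. For constructible functions
see Ernstr\"om \cite{E} and Matsui and Takeuchi \cite{MT}. Our
contribution is to arrange these ideas so that everything the
inequality requires can be checked by hand.

Section 2 recalls the theorem, section 3 proves it, and section 4
illustrates the proof on cones over curves.

\section{Statement of the theorem}

Let $X=\bigsqcup_{\lambda\in\Lambda}X_\lambda$ be a Whitney
stratification of a smooth complex algebraic variety, with connected
strata. Fix a prime $p$, a stratum $X_\lambda$, and a local system
$\LS$ on $X_\lambda$ of free $\Z$-modules of finite rank. We compare
two families of numbers.
\begin{enumerate}
\item[i)] For a holonomic $\DC_X$-module $M$ and a smooth connected
locally closed subvariety $S$, let $m_S(M)$ be the length of $\gr M$
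at the generic point of $T^*_SX$, for any good filtration of $M$. It
is additive in exact sequences. Let $E_\LS$ be the regular flat bundle
with horizontal sections $\LS\otimes\C$, and
$\Ic(\overline{X_\lambda},E_\LS)$ its minimal extension. Put
\[
m^{\LS}_{\lambda\mu}=m_{X_\mu}\big(\Ic(\overline{X_\lambda},E_\LS)\big).
\]
\item[ii)] Multiplication by $p$ is injective on the integral perverse
sheaf $\ic(\overline{X_\lambda},\LS)$, since its kernel is a subobject
supported on the boundary. So the reduction modulo $p$ is perverse.
For an irreducible local system $\MS$ of $\Fp$-vector spaces on
$X_\mu$, put
\[
d^p_{\lambda,\LS,\mu,\MS}
=\big[\ic(\overline{X_\lambda},\LS)\otimes^L_\Z\Fp:
\ic(\overline{X_\mu},\MS)\big].
\]
\end{enumerate}

\begin{thm}[Vilonen--Williamson]\label{thm:main}
For every $\mu\in\Lambda$,
\[
\sum_{\MS}\rk\MS\cdot d^p_{\lambda,\LS,\mu,\MS}\le m^{\LS}_{\lambda\mu}.
\]
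\end{thm}

The statement in \cite[Theorem 2.1]{VW} bounds each summand, although
the argument given there also bounds the sum. A perverse sheaf with no
composition factor on the boundary is an intermediate extension, so we
also recover their corollary.

\begin{cor}
If $m^\LS_{\lambda\mu}=0$ for all $\mu\neq\lambda$, then
$\ic(\overline{X_\lambda},\LS)\otimes^L_\Z\Fp\cong
\ic(\overline{X_\lambda},\LS\otimes\Fp)$.
\end{cor}

\section{The Radon transform and the proof}

\subsection{Conventions:}
Throughout, $\Bbbk$ is a field, complexes of sheaves are bounded and
algebraically constructible, and functors are derived. We write
$\chi$ for Euler characteristic and $\pH^i$ for perverse cohomology.
Besides the basic formalism of perverse sheaves and $\DC$-modules we
use three textbook facts.
\begin{enumerate}
\item[i)] \emph{The Riemann--Hilbert correspondence}
\cite[Chapter 7]{HTT}. Direct and inverse images preserve complexes
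with regular holonomic cohomology. On these the de Rham functor
satisfies $\DR H^i=\pH^i\DR$ and $\DR f_+=f_*\DR$. If $f$ is smooth of
relative dimension $n$, then $\DR(f^*M)=f^*\DR(M)[n]$. Finally
$\DR\Ic(\overline{X_\lambda},E_\LS)=\ic(\overline{X_\lambda},\LS)\otimes\C$.
\item[ii)] \emph{Regular singularities} \cite[II, \S\S 3--5]{D}. A
regular flat bundle on the complement of a smooth divisor $Z$ extends
to a vector bundle stable under the vector fields tangent to $Z$. The
eigenvalues of the residue are locally constant on $Z$.
\item[iii)] \emph{Artin vanishing} \cite[\S 4.1]{BBD},
\cite[\S 3.5]{A}. If $f$ is affine and $\FS$ is perverse over $\Bbbk$,
then $\pH^i(f_*\FS)=0$ for $i>0$ and $\pH^i(f_!\FS)=0$ for $i<0$.
\end{enumerate}

Until \S\ref{sec:proof} we work in the following model. Let $Y$ be a
smooth connected affine variety. Let $V$ and $W$ be two copies of
$Y\times\A^n\times\A^1$, with coordinates $(y,x,t)$ and $(y,a,s)$
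respectively. We identify $Y$ with $\{x=0,\ t=0\}\subset V$, and think
of $(y,a,s)\in W$ as the hyperplane $t+a\cdot x=s$ in the fibre of $V$
over $y$. The hyperplanes which meet $Y$ form the divisor
$Z=\{s=0\}\subset W$.

\subsection{The case of a divisor:}
The \emph{jump} of a complex $\GS$ of $\Bbbk$-sheaves on $W$ is
\[
J(\GS)=(-1)^{\dim W}\big(\chi(\GS_w)-\chi(\GS_z)\big),
\]
where $w$ is a general point of $W$ and $z$ is a general point of $Z$.
It is additive in distinguished triangles.

\begin{lem}\label{lem:divisor}
If $\GS$ is perverse then $J(\GS)\ge0$. If $N$ is a regular holonomic
$\DC_W$-module then $J(\DR N)=m_Z(N)$.
\end{lem}

\begin{proof}
We are free to replace $W$ by an open subset meeting $Z$.

For the first claim we may take $\GS$ simple. After shrinking $W$ it
is zero, or $\MS[\dim Z]$ for a local system $\MS$ on $Z$, or
$\ic(W,\MS)$ for a local system $\MS$ on $W\smallsetminus Z$. The jump
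is respectively $0$, $\rk\MS$, or $\rk\MS$ minus the dimension of the
invariants of the monodromy around $Z$.

For the second claim, the kernel and cokernel of $N\to N[s^{-1}]$ are
supported on $Z$. So we may assume that $N$ is supported on $Z$ or
that $N=N[s^{-1}]$. After shrinking $W$, it is then the direct image
of a regular flat bundle, of rank $r$ say, on $Z$ or on
$W\smallsetminus Z$. In the first case both sides equal $r$.

In the second case $(\DR N)_z$ is, up to shift, the cohomology of a
local system on a circle. Its Euler characteristic vanishes, so
$J(\DR N)=r$. Choose an extension $E\subset N$ as in ii) and put
$F_kN=s^{-k}E$ for $k\ge0$. For $k\geq1$ we have $\gr_kN\cong E|_Z$.
Vector fields tangent to $Z$ act by zero on $\gr N$, and
$\partial_s:\gr_kN\to\gr_{k+1}N$ is the residue minus $k$, which is
invertible for large $k$. Hence the filtration is good, and away from
the zero section $\gr N$ is a vector bundle of rank $r$ on $T^*_ZW$.
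Thus $m_Z(N)=r$.
\end{proof}

\subsection{The Radon transform of a sheaf:}
Let $I\subset V\times_YW$ be defined by $s=t+a\cdot x$. The
projections $\alpha:I\to V$ and $\beta:I\to W$ are trivial
$\A^n$-bundles. For a complex $\FS$ on $V$ put
\[
R_!\FS=\beta_!\alpha^*\FS[n],\qquad R_*\FS=\beta_*\alpha^*\FS[n].
\]

\begin{lem}\label{lem:sheaf}
For a complex $\FS$ of $\Bbbk$-sheaves on $V$ we have
$J(R_!\FS)=J(R_*\FS)$. This number is non-negative if $\FS$ is
perverse.
\end{lem}

\begin{proof}
The point is that parallel hyperplanes agree at infinity. Let $j$ be
the inclusion of $V$ as the locus $u\neq0$ in
$\overline V=Y\times\mathbb P^{n+1}$, with homogeneous coordinates
$[x:t:u]$. Define $\overline I\subset\overline V\times_YW$ by
$su=t+a\cdot x$. The projection $\bar\beta:\overline I\to W$ is
proper. The projection $\bar\alpha:\overline I\to\overline V$ is
smooth, because $(x,u)\ne0$ on $\overline I$. By base change
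\[
R_!\FS=\bar\beta_*\bar\alpha^*j_!\FS[n],\qquad
R_*\FS=\bar\beta_*\bar\alpha^*j_*\FS[n].
\]
The cone of $j_!\FS\to j_*\FS$ is supported on $u=0$, where the
equation of $\overline I$ does not involve $s$. We obtain a
distinguished triangle
\[
R_!\FS\to R_*\FS\to\CS\xrightarrow{[1]}
\]
in which $\CS$ is a pullback under $(y,a,s)\mapsto(y,a)$. Each
$\pH^i(\CS)$ is such a pullback too, and all these complexes have jump
zero. This proves the equality.

Now let $\FS$ be perverse. By Artin vanishing for $\beta$, the
perverse sheaf $\pH^i(R_*\FS)$ is zero for $i>0$ and embeds in
$\pH^i(\CS)$ for $i<0$. Since $J$ is additive and non-negative on
perverse sheaves, it vanishes on subobjects of $\pH^i(\CS)$. Hence
$J(R_*\FS)=J(\pH^0(R_*\FS))\ge0$.
\end{proof}

\subsection{The Radon transform of a $\DC$-module:}

\begin{lem}\label{lem:dmod}
If $M$ is a regular holonomic $\DC_V$-module then
$J(R_*\DR M)=m_Y(M)$.
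\end{lem}

\begin{proof}
Put $N^i=H^i(\beta_+\alpha^*M)$ and $N=N^0$. By i) and Lemma
\ref{lem:divisor},
\[
J(R_*\DR M)=\sum_i(-1)^im_Z(N^i).
\]
We show that $m_Z(N)=m_Y(M)$ and that the other terms vanish. All the
varieties are affine, so we pass to global sections.

\emph{Inverting a derivative.} Write $\tau$ both for $\partial_t$ on
$V$ and for $\partial_s$ on $W$, and denote the exact functor
$\C[\tau^{\pm1}]\otimes_{\C[\tau]}-$ by a subscript $\tau$. Then
$M_\tau$ is a module over the Ore localization $\DC(V)_\tau$, which we
filter by order, giving $\tau^{-1}$ order $-1$. A good filtration of
$M$ induces a filtration
$F_kM_\tau=\bigcup_{l\ge 0}\tau^{-l}F_{k+l}M$, and
$\gr(M_\tau)=(\gr M)_\tau$ because direct limits are exact. The symbol
of $\tau$ is generically non-zero on $T^*_YV$, so $m_Y(M)$ can be read
off from $\gr(M_\tau)$. In the same way $m_Z(N^i)$ can be read off
from $\gr(N^i_\tau)$.

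\emph{The change of variables.} In the coordinates $(y,x,t,a)$ on $I$
we have $\alpha^*M=M[a]$. When $t$ is replaced by $s=t+a\cdot x$, the
coordinate vector fields for $x_i$, $a_i$ and $s$ become
$\partial_{x_i}-a_i\tau$, $\partial_{a_i}-x_i\tau$ and $\tau$. So
$\beta_+\alpha^*M$ is the Koszul complex, in degrees $-n,\dots,0$, of
the operators $\partial_{x_i}-a_i\tau$ on $M[a]$. After inverting
$\tau$ it is isomorphic to the Koszul complex of the operators
$a_i-\partial_{x_i}\tau^{-1}$ on $M_\tau[a]$, which is a resolution of
$M_\tau$. Therefore $N^i_\tau=0$, and so $m_Z(N^i)=0$, for $i\ne0$.
Moreover the inclusion $M_\tau\subset M_\tau[a]$ identifies $M_\tau$
with $N_\tau$. Under this identification $\DC(Y)$ and $\tau$ act as
before, and the other generators of $\DC(W)$ act by
\[
a_i\mapsto\partial_{x_i}\tau^{-1},\qquad
\partial_{a_i}\mapsto-x_i\tau,\qquad
s\mapsto t+\sum_i\partial_{x_i}x_i\tau^{-1}.
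\]
This substitution has the inverse
\[
x_i\mapsto-\partial_{a_i}\tau^{-1},\qquad
\partial_{x_i}\mapsto a_i\tau,\qquad
t\mapsto s+\sum_ia_i\partial_{a_i}\tau^{-1}.
\]
Both preserve order, and both respect the commutation relations (use
$[t,\tau^{-1}]=\tau^{-2}$ and $[s,\tau^{-1}]=\tau^{-2}$). They
therefore identify the filtered rings $\DC(W)_\tau$ and $\DC(V)_\tau$,
compatibly with $N_\tau=M_\tau$.

\emph{Comparing multiplicities.} The ideal of $T^*_ZW$ is generated by
the symbols of $s$, of the $\partial_{a_i}$ and of the vector fields
on $Y$. By the formulas it corresponds, once $\tau$ is inverted, to
the ideal generated by the symbols of $t$, of the $x_i$ and of the
vector fields on $Y$. This is the ideal of $T^*_YV$.

It remains to find good filtrations of $M$ and $N$ which induce the
same filtration on $M_\tau=N_\tau$. Take finite generating sets $G$ of
$M$ and $G'$ of $N$. For large $c$ the set $\tau^cG'$ lifts to $M$ and
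$\tau^cG$ lifts to $N$. Give $M$ the filtration generated by $G$ in
degree $0$ and $\tau^cG'$ in degree $c$. Give $N$ the one generated by
$G'$ in degree $0$ and $\tau^cG$ in degree $c$. Both induce the
filtration generated by $G\cup G'$ in degree $0$. Hence
$m_Z(N)=m_Y(M)$.
\end{proof}

\subsection{Proof of the theorem:}\label{sec:proof}
We first put $X_\mu$ in the position of $Y\subset V$ by a standard
construction (compare \cite[2.5]{Be}). Let $d=\dim X_\mu$. Choose an
affine open subset $U\subset X$ in which $Y=U\cap X_\mu$ is closed and
non-empty, small enough that there is a map $g:U\to\A^d$ whose
restriction to $Y$ is \'etale. Choose a closed embedding
$U\subset\A^{n+1}$, and consider
\[
X\xleftarrow{\ \pi\ }Y\times_{\A^d}U\xrightarrow{\ \iota\ }
V=Y\times\A^{n+1},\qquad \pi(y,v)=v,\quad\iota(y,v)=(y,v-y).
\]
The map $\pi$ is \'etale and $\iota$ is a closed embedding. The
diagonal copy of $Y$ is open and closed in
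$\pi^{-1}(\overline{X_\mu})=Y\times_{\A^d}Y$, and $\iota$ maps it onto
$Y\subset V$. The functor $\iota_*\pi^*$ preserves perverse sheaves.
Also $m_Y(\iota_+\pi^*M)=m_{X_\mu}(M)$ for holonomic $M$: indeed
$\pi^*$ commutes with $\gr$, while in local coordinates $\iota_+$
freely adjoins the normal derivatives to a module and their symbols to
its associated graded.

For a complex $\FS$ of $\Bbbk$-sheaves on $X$ define
\[
e(\FS)=J(R_!\,\iota_*\pi^*\FS).
\]
This number has the following properties.
\begin{enumerate}
\item[a)] It is additive, and non-negative on perverse sheaves, by
Lemma \ref{lem:sheaf}.
\item[b)] We have $e(\ic(\overline{X_\mu},\MS))\ge\rk\MS$. Indeed
$\iota_*\pi^*\ic(\overline{X_\mu},\MS)$ has $\MS|_Y[d]$ as a direct
summand. As $\beta$ maps $\alpha^{-1}(Y)$ isomorphically onto $Z$, the
functor $R_!$ takes this summand to a local system of rank $\rk\MS$ on
$Z$, placed in degree $-\dim Z$. Its jump is $\rk\MS$, and the
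complementary summand contributes non-negatively by Lemma
\ref{lem:sheaf}.
\item[c)] If $\FS$ has coefficients in $\Z$, then
$e(\FS\otimes^L_\Z\Bbbk)$ is independent of $\Bbbk$. Indeed
$R_!\,\iota_*\pi^*$ commutes with $\otimes^L_\Z\Bbbk$ by the
projection formula, and each stalk of $R_!\,\iota_*\pi^*\FS$ is
represented by a bounded complex of free $\Z$-modules of finite rank.
\item[d)] We have $e(\DR M)=m_{X_\mu}(M)$ for regular holonomic $M$,
by Lemmas \ref{lem:sheaf} and \ref{lem:dmod}.
\end{enumerate}
Take $\FS=\ic(\overline{X_\lambda},\LS)$. Applying a) and b) to a
composition series of $\FS\otimes^L_\Z\Fp$, and then c) and d), we get
\[
\sum_{\MS}\rk\MS\cdot d^p_{\lambda,\LS,\mu,\MS}
\le e(\FS\otimes^L_\Z\Fp)=e(\FS\otimes_\Z\C)=m^{\LS}_{\lambda\mu}.
\]
This is Theorem \ref{thm:main}. \qed

\section{Examples}

\subsection{A point stratum:}
Let $X=\A^{n+1}$ and $X_\mu=\{0\}$. We may take $\pi$ and $\iota$ to
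be the identity, and then
\[
e(\FS)=\chi_c(H_0,\FS)-\chi_c(H,\FS).
\]
Here $H$ is a general affine hyperplane, $H_0$ is a general hyperplane
through the origin, and $\chi_c$ is the Euler characteristic of
compactly supported cohomology.

\subsection{Cones over curves:}
Let $S\subset\A^{n+1}$ be the cone over a smooth connected curve
$C\subset\mathbb P^n$ of degree $\delta$ and genus $\gamma$, and let
$\FS=\ic(S,\C)$. Its stalk at the vertex consists of $H^0(C)$ and
$H^1(C)$ in degrees $-2$ and $-1$. The section $S\cap H_0$ is the
union of the vertex and $\delta$ punctured lines, while $S\cap H$ is
isomorphic to $C$ with $\delta$ points removed. The multiplicity at
the vertex is therefore
\[
(1-2\gamma)-(2-2\gamma-\delta)=\delta-1.
\]
For a conic, $S$ is the surface singularity of type $A_1$ and the
multiplicity is $1$. The bound is then attained for $p=2$, where the
decomposition number equals $1$ \cite{J}. This singularity underlies
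the example of type $B_2$ in \cite[\S 4.1]{VW}.

\end{document}
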